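\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\p}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On arithmetically Gorenstein varieties of small Waring number}
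\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arithmetically Gorenstein variety of codimension $c$ whose apolar hypersurfaces have degree $d\ge3$. If one of them is a sum of $r$ powers of linear forms, with $2r\le d(c-1)+1$, then $X$ is a divisor on a variety of degree at most $r$. The singularities of $X$ are arbitrary, and the bound on $r$ is optimal for all even $d$ and all $c\ge3$. The first case, $r=c$, frees De Poi and Zucconi's theorem on Fermat hypersurfaces from its assumptions on singularities.
\end{abstract}
\maketitle

\section{Introduction}

An Artinian reduction of an arithmetically Gorenstein variety is encoded by a single homogeneous polynomial. In this paper we show that a short expression of this polynomial as a sum of powers forces the variety to be a divisor on a variety of small degree.

A variety $X\subset\p^N$ is \emph{$s$-subcanonical} if $\omega_X\cong\OO_X(s)$. It is \emph{arithmetically Cohen-Macaulay} (aCM) if its homogeneous coordinate ring $S_X$ is Cohen-Macaulay, and \emph{arithmetically Gorenstein} (aG) if it is aCM and subcanonical. Let $X$ be non-degenerate and aG, of dimension $n$ and codimension $c$. If the linear forms $\eta_0,\dotsc,\eta_n$ have no common zero on $X$, then $S_X/(\eta_0,\dotsc,\eta_n)$ is Artinian Gorenstein of \emph{socle degree} $d=s+n+1$. It is therefore the apolar ring of a form $F$ of degree $d$ in $c$ variables, called a \emph{Macaulay polynomial} of $X$. The \emph{Waring number} of $F$ is the least number of $d$-th powers of linear forms whose sum is $F$. It is at least $c$, and equals $c$ exactly when $F$ is a Fermat polynomial.

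If $X$ is a divisor on an aCM variety of degree $r$, its general Macaulay polynomial is a sum of $r$ powers. This is the way in which sums of powers are produced in \cite{RS} and \cite{IR}. The converse is the difficult direction. For $r=c$ it was proved by De Poi and Zucconi, for canonical curves in \cite{DZ1}, for subcanonical curves in \cite{DZ2}, and in \cite{DZ3} for varieties of dimension at least two with Gorenstein canonical singularities and a crepant resolution. This case can also be approached through the $K_{p,1}$ Theorem, see \cite{G} and \cite{NP}. Ballico, Casnati and Notari \cite{BCN} settled the case $r=c+1$ for canonical curves. For $c=d=4$, ranks, Betti tables and liftings are studied in detail in \cite{KKRSSY}. For the Artinian rings of sums of powers of general linear forms, see \cite{IK} and \cite{MM}. It is pointed out in \cite{DZ1} that, already for canonical curves, the obstacle for larger $r$ is the lack of a description of the surfaces of degree $r$.

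We prove the following theorem, without using any classification.

\begin{mt}
Let $X\subset\p^N$ be a non-degenerate aG variety of dimension $n\ge1$, codimension $c\ge2$ and socle degree $d\ge3$. Suppose that one Macaulay polynomial of $X$ is a sum of $r$ powers of linear forms, where
\begin{equation}\label{range}
2r\le d(c-1)+1.
\end{equation}
Then $X$ is contained in a variety $Y$ of dimension $n+1$ such that either $\deg Y<r$, or $\deg Y=r$ and $Y$ is aCM.

For every even $d\ge4$ and every $c\ge3$, the statement is false for the first integer $r$ which violates \eqref{range}.
\end{mt}

See Theorem \ref{main} and Proposition \ref{sharp}. Nothing is assumed about the singularities of $X$, the generality of the Artinian reduction, or the position of the linear forms.

The theorem of \cite{DZ3} also asserts that a subcanonical divisor on a variety of minimal degree is aG, if it has dimension at least two and a crepant resolution. We remove the last hypothesis in Proposition \ref{minimal}, so that the whole characterisation holds for arbitrary singularities (Corollary \ref{fermat}). The case $r=c+1$ extends the link found in \cite{BCN} with varieties of almost minimal degree to all dimensions and socle degrees (Corollary \ref{next}). If the linear forms are in linearly general position, the decomposition itself lifts to an aCM scheme, and for odd $d$ this holds in a wider range (Theorem \ref{lift}). We do not know the optimal bound in the Main Theorem for odd $d$.

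The proof runs as follows. We group the summands of $F$ into linear subspaces, which are sparse enough to allow interpolation in degree $t=\lceil d/2\rceil$. The grouping selects a space of equations of $X$ of degree $t$. We show that their linear syzygies lift, and deduce that $X$ cannot be a component of their zero locus. Any component containing $X$ is the required $Y$.

Inequality \eqref{range} is the one in Kruskal's uniqueness theorem \cite{Kr}, and conditions of this kind on all subsets of summands appear in \cite{LP}. The grouping is a Dilworth truncation. The use of matroid partitions to build products of linear forms is taken from Nagel and Trok \cite{NT}.

\section{Preliminaries}

We work over $\CC$, and varieties are reduced and irreducible. In this section $\Lambda$ is a vector space of dimension $c$, $T=\Sym\Lambda^*$, and $t\ge2$ is an integer. For a subspace $U\subset\Lambda$ we write $U^\circ\subset T_1$ for its annihilator, and we put $T(U)=\Sym U^*$ and $\delta(U)=\dim U-1$. One-dimensional subspaces are called points.

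\subsection{Sparse arrangements}

We need two classical results.

\emph{Rado's theorem} \cite[\S11.2]{Ox}. If $k_i$ general vectors are chosen in each of the subspaces $U_1,\dotsc,U_m$, their span has dimension $\min_K(\dim\sum_{i\in K}U_i+\sum_{i\notin K}k_i)$, where $K$ runs over the subsets of $\{1,\dotsc,m\}$.

\emph{The partition theorem} \cite[Theorem 1c]{EF}. Consider matroids with rank functions $\rk_1,\dotsc,\rk_k$ on one finite set. This set has a partition $I_1,\dotsc,I_k$, with $I_a$ independent for $\rk_a$, if and only if $|I|\le\sum_a\rk_a(I)$ for every subset $I$.

An \emph{arrangement} is a family $B=(U_1,\dotsc,U_m)$ of non-zero subspaces of $\Lambda$. We denote by $\fa_i$ the ideal generated by $U_i^\circ$, and we set
\[
I_B=\bigcap_i\fa_i,\qquad U_I=\sum_{i\in I}U_i,\qquad \rho(I)=\delta(U_I)-\sum_{i\in I}\delta(U_i).
\]

\begin{df}
$B$ is \emph{sparse} if $|I|\le t\rho(I)$ whenever $|I|\ge2$. It is \emph{strictly sparse} if, moreover, equality occurs only when $\rho(I)=1$.
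\end{df}

Two members of a sparse arrangement meet only in $0$. A set of $r$ points in linearly general position is sparse if $r\le t(c-1)$, and strictly sparse if $r<t(c-1)$.

\begin{lem}\label{merge}
Let $d\ge3$ and $t=\lceil d/2\rceil$. Consider $r$ points spanning $\Lambda$, with $2r\le d(c-1)+1$. They can be divided into $m\ge2$ groups whose spans form a sparse arrangement, which is strictly sparse if $d$ is odd.
\end{lem}

\begin{proof}
Give a subspace $U$ the weight $d\delta(U)+2$, and start with the $r$ points. Whenever two or more members have total weight at least the weight of their span, replace them by their span. The total weight never increases, so it stays below the weight of $\Lambda$. Hence the final arrangement has $m\ge2$ members. It satisfies $2|I|\le d\rho(I)+1$ for $|I|\ge2$, which gives the claim.
\end{proof}

\begin{lem}\label{project}
Let $B$ be sparse, and let $U_i'\subset U_i$ be general hyperplanes.
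\begin{enumerate}
\item The sum $U'=\sum U_i'$ is direct. The images $p_i$ of the $U_i$ in $\Lambda/U'$ form a sparse set of points, which is strictly sparse if $B$ is.
\item Let $E\subset\Lambda$ be a subspace fixed before choosing the $U_i'$. If the $p_j$, $j\in I$, are independent modulo the image of $E$, then $U_I\cap E=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Rado's theorem,
\[
\dim(U'+U_I)=\sum_{i=1}^m\delta(U_i)+1+\delta_I,\qquad \delta_I:=\min_K\bigl(\rho(K)+|I\setminus K|\bigr),
\]
where $\rho(\emptyset)=-1$. Since $\delta_\emptyset=-1$ and $\delta_{\{i\}}=0$, the sum is direct and the $p_i$ are points. Let $|I|\ge2$, and let $K$ attain the minimum. If $|K|\le1$, the $p_i$, $i\in I$, are independent, and there is nothing to check. Otherwise $|I|\le|K|+|I\setminus K|\le t\delta_I$, and equality forces $I\subset K$ and $|K|=t\rho(K)=t\delta_I$. This proves (1).

In (2), the space of tuples $(u_j)\in\bigoplus_{j\in I}U_j$ with $\sum u_j\in E$ is contained in $\bigoplus_{j\in I}U_j'$. It does not depend on the general hyperplanes $U_j'$, so it is zero.
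\end{proof}

Fix an index $l$, and let $Z=\{l\}$ or $Z=\{l,i\}$. We call a partition $I_1,\dotsc,I_t$ of the indices outside $Z$ \emph{admissible} if $U_{I_1}\cap U_Z=0$ and $U_{I_a}\cap U_l=0$ for all $a$. In that case each $U_{I_a}^\circ$ surjects onto $U_l^*$.

\begin{lem}\label{partition}
If $B$ is sparse, admissible partitions exist, and the corresponding spaces $(U_Z+U_{I_1})^\circ$ together span $U_Z^\circ$.
\end{lem}

\begin{proof}
Given $v\in\Lambda$, put $E=U_Z+\CC v$. It suffices to find an admissible partition with $U_{I_1}\cap E=0$. For a set $I$ of indices, let $\rk(I)$ and $\rk_1(I)$ be the ranks of the $p_j$, $j\in I$, modulo $p_l$ and modulo the image of $E$ respectively. By Lemma \ref{project} and the partition theorem, we need
\[
|I|\le\rk_1(I)+(t-1)\rk(I)
\]
for non-empty $I$ disjoint from $Z$. Sparseness gives $|I|+1\le t\rk(I)$, which is enough unless $\rk_1(I)=\rk(I)-2$. In that case $Z=\{l,i\}$ and $\rk(I\cup\{i\})=\rk(I)$, so sparseness gives $|I|+2\le t\rk(I)$.
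\end{proof}

\begin{lem}\label{interpolate}
Let $B$ be sparse and $k\ge t$. Then:
\begin{enumerate}
\item $T_k\to\bigoplus_lT(U_l)_k$ is surjective;
\item $(I_B)_k\to(\fa_l/\fa_l^2)_k$ is surjective for each $l$;
\item $(I_B\cap\fa_i^2)_{k+1}=U_i^\circ\cdot(I_B)_k$ for each $i$.
\end{enumerate}
In particular, $(I_B)_{k+1}=T_1\cdot(I_B)_k$.
\end{lem}

\begin{proof}
In (1) and (2) we may assume $k=t$. Take an admissible partition for $Z=\{l\}$. The products $\ell_1\dotsm\ell_t$, with $\ell_a\in U_{I_a}^\circ$, vanish on all $U_j$ with $j\ne l$, and their restrictions span $T(U_l)_t$. This proves (1). Taking $\ell_1\in(U_l+U_{I_1})^\circ$ and varying the partition, we obtain all of $(\fa_l/\fa_l^2)_t=U_l^\circ\otimes T(U_l)_{t-1}$. This proves (2).

For (3), put $L=U_i^\circ$. A form in $(I_B\cap\fa_i^2)_{k+1}$ is the image of a tensor $\sigma\in L\otimes(\fa_i)_k$. For $l\ne i$, restricting the second factor of $\sigma$ to $U_l$ gives an element of
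\[
Z_l=\ker\bigl(L\otimes T(U_l)_k\to T(U_l)_{k+1}\bigr).
\]
We want to make all these elements zero, by subtracting from $\sigma$ tensors of the form $y\otimes y'\phi-y'\otimes y\phi$, with $y,y'\in L$ and $\phi\in T_{k-1}$.

Take an admissible partition for $Z=\{l,i\}$. The space $L_1=(U_i+U_{I_1})^\circ$ surjects onto $U_l^*$. Choose $y,y'\in L_1$ and $\phi\in U_{I_2}^\circ\dotsm U_{I_t}^\circ\,T_{k-t}$. The resulting tensors give zero in $Z_j$ for $j\ne l$. By the Koszul complex, they span $Z_l\cap(L_1\otimes T(U_l)_k)$ on $U_l$. This space contains $(U_Z+U_{I_1})^\circ\otimes T(U_l)_k$, and it surjects onto $Z_l/(U_Z^\circ\otimes T(U_l)_k)$. Varying the partition we obtain all of $Z_l$, by Lemma \ref{partition}. This proves (3), and the last assertion follows from (2) and (3).
\end{proof}

\subsection{The square of the ideal of an arrangement}

This subsection is needed only for odd socle degree. For a set $\Sigma$ of points, $\delta(\Sigma)$ is the projective dimension of its span, and $e(\Sigma)$ is the dimension of the cokernel of the evaluation map $T_{t-1}\to\CC^\Sigma$.

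\begin{lem}\label{defect}
If $\Sigma$ is strictly sparse and $e(\Sigma)>0$, then $e(\Sigma)\le\delta(\Sigma)-2$.
\end{lem}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be maximal such that $|I|\le(t-1)\delta(I)+1$ for all non-empty $I\subset\Sigma_0$. By the partition theorem, applied modulo a point $p\in\Sigma_0$, there are $t-1$ hyperplanes which cover $\Sigma_0\setminus\{p\}$ and miss $p$. Hence $e(\Sigma)\le|\Sigma\setminus\Sigma_0|$.

Call $I\subset\Sigma_0$ tight if $|I|=(t-1)\delta(I)+1$. Single points are tight, and by submodularity the union of two intersecting tight sets is tight. So the maximal tight sets $I_b$ partition $\Sigma_0$, and the inequality for $\Sigma_0$ gives $\sum_b\delta(I_b)\le\delta(\Sigma)$. By the maximality of $\Sigma_0$, each point of $\Sigma\setminus\Sigma_0$ lies in the span of some $I_b$. By strict sparseness, that span contains at most $\max(0,\delta(I_b)-2)$ such points. Summing over $b$ gives the claim.
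\end{proof}

\begin{prop}\label{square}
If $B$ is strictly sparse, then $(I_B)_t\cdot(I_B)_t=(\bigcap_i\fa_i^2)_{2t}$. Equivalently, a linear functional $G$ on $T_{2t}$ which vanishes on $(I_B)_t\cdot(I_B)_t$ is a sum $\sum G_i$, where $G_i$ vanishes on $(\fa_i^2)_{2t}$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Put
\[
U=U_m,\quad \fa=\fa_m,\quad L=U^\circ,\quad B'=(U_1,\dotsc,U_{m-1}),\quad \fb=(I_{B'})_t,\quad K=\fb\cap\fa^2.
\]
By Lemma \ref{interpolate}, $\fb/K=(T/\fa^2)_t$. The main point is that
\begin{equation}\label{Kb}
G(K\cdot\fb)=0.
\end{equation}

Assume \eqref{Kb} for the moment. Then $G$ induces a symmetric bilinear form $\beta$ on $(T/\fa^2)_t$. The multilinear form $\beta(\ell_1\dotsm\ell_t,\ell_1'\dotsm\ell_t')$ on $T_1$ vanishes when two of its arguments lie in $L$. Let $\Delta$ be the difference between this form and the one obtained by exchanging $\ell_1$ and $\ell_1'$. If $\ell_a,\ell_a'\in U_{I_a}^\circ$ for all $a$, for some admissible partition with $Z=\{m\}$, then all the products lie in $\fb$ and $\Delta$ vanishes. Suppose next that one argument lies in $L$. Then the others matter only modulo $L$, and Lemma \ref{partition}, after renumbering the parts, reduces us to the previous situation. So $\Delta$ depends only on its arguments modulo $L$, and hence $\Delta=0$.

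The multilinear form is therefore symmetric. It defines a functional $G_m$ on $T_{2t}$ which vanishes on $(\fa^2)_{2t}$, and $G-G_m$ vanishes on $\fb\cdot\fb$. The induction hypothesis for $B'$ concludes the proof.

To prove \eqref{Kb}, fix $b\in\fb$ and put $\Theta(q)=G(qb)$. We must show that $\Theta(K)=0$. Let $H_k=\bigoplus_{l<m}T(U_l)_k$. We say that $D\in H_{t-2}$ is \emph{good} if the map
\[
\psi_D\colon L\oplus\fa_{t-1}\to H_{t-1},\qquad (z,P)\mapsto P-Dz,
\]
is surjective; here $\fa_{t-1}$ is the part of $\fa$ of degree $t-1$.

\smallskip
\emph{Step 1. If $D$ is good and $(z_1,P_1),(z_2,P_2)\in\ker\psi_D$, then $\Theta(z_1P_2-z_2P_1)=0$.}
Let $x\in T_1$. As $D$ is good, there are pairs $(z_3,P_3)\equiv(x,0)$ and $(z_4,P_4)\equiv(0,x^{t-1})$ modulo $\fa$, with $P_k=Dz_k$ on $B'$. All the minors $q_{jk}=z_jP_k-z_kP_j$ lie in $\fb$. All of them except $q_{34}$ lie in $I_B$, and $q_{34}\equiv x^t$ modulo $\fa$. The Pl\"ucker relation $q_{12}q_{34}=q_{13}q_{24}-q_{14}q_{23}$ gives $G(q_{12}q_{34})=0$. As $x$ varies, the forms $q_{34}$ span $\fb$ modulo $(I_B)_t$, and the claim follows.

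\smallskip
\emph{Step 2. A dimension count.}
With the notation of Lemma \ref{project}, let $T'=\Sym(U')^\circ\subset T$, $C_1=T'_1\cap\fa$ and $C_2=T'_{t-1}\cap\fa$. We evaluate these forms at vectors representing $p_1,\dotsc,p_{m-1}$. For $\gamma\in\CC^{m-1}$ consider
\[
\psi'_\gamma\colon C_1\oplus C_2\to\CC^{m-1},\qquad(z,P)\mapsto P-\gamma z.
\]
A vector $\kappa\ne0$ annihilates the image if and only if $\kappa\perp C_2$ and $\gamma\kappa\perp C_1$. Let $\Sigma$ consist of $p_m$ and the support of $\kappa$. For given $\Sigma$, the vector $\kappa$ moves in a space of dimension $e(\Sigma)$, and then $\gamma$ is subject to $\delta(\Sigma)$ independent linear conditions. By Lemma \ref{defect}, the pairs $(\gamma,\kappa)$ form a set of dimension at most $m-3$.

So the $\gamma$ for which $\psi'_\gamma$ has corank $h\ge1$ form a set of dimension at most $m-3-h$. For each of them the kernel has codimension $m-1-h$. Therefore the union of the kernels of the non-surjective $\psi'_\gamma$ has codimension at least two in $C_1\oplus C_2$.

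\smallskip
\emph{Step 3.}
Let $y\in C_1$ be general. On each $U_l$ with $l<m$, it is an equation of $U_l'$. Let $\cP\subset\fa_{t-1}$ be the space of forms vanishing on every $U_l'$, so that $P/y\in H_{t-2}$ for $P\in\cP$. We claim that there is a functional $\alpha$ on $H_{t-1}$ such that
\begin{equation}\label{alpha}
\Theta(q)=\alpha(q/y)\qquad\text{for all } q\in L\cdot\cP.
\end{equation}

The sum $U+\sum_{l<m}U_l'$ is direct, so $H_1=H_0y+L$. By induction $H_k=H_0y^k+L^k$ for all $k$. If $P\in C_2$, the restriction of $\psi_{P/y}$ to $C_1\oplus C_2$ is $\psi'_{P/y}$, with target $H_0y^{t-1}$. Hence $P/y$ is good whenever $\psi'_{P/y}$ is surjective. The forms $P\in\cP$ with $P/y$ not good make up a closed cone. By Step 2, it meets the linear subspace $C_2$ in codimension at least two. So it has codimension at least two in $\cP$.

Let $P$ lie outside this cone. By Step 1, the functional $(z,P')\mapsto\Theta(yP'-zP)$ vanishes on $\ker\psi_{P/y}$. Hence there is a unique $\alpha_P\in H_{t-1}^*$ with
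\[
\Theta(yP')=\alpha_P(P'),\qquad\Theta(zP)=\alpha_P(zP/y)
\]
for all $P'\in\fa_{t-1}$ and $z\in L$. The function $P\mapsto\alpha_P$ is regular outside codimension two and homogeneous of degree zero. It is therefore constant, which proves \eqref{alpha}.

\smallskip
\emph{First case: $t\ge3$.}
Choose a basis of $\Lambda$ containing bases of $U$ and of the $U_l'$, $l<m$. Every monomial of a form in $K$ lies in $\fa^2$ and vanishes on all the $U_l'$. Such a monomial has two factors whose product vanishes on $U$ and on all the $U_l'$, and a further factor in $L$. Thus $K\subset L\cdot\cP$, and \eqref{alpha} gives $\Theta(K)=0$.

\smallskip
\emph{Second case: $t=2$.}
Fix $l<m$. By sparseness and the partition theorem, the indices other than $l,m$ split into two sets $I_1,I_2$, each independent modulo $p_l+p_m$. The same partition works for all general $U_j'$, and $U_{I_a}\cap(U+U_l)=0$. Put $L_a=(U+U_{I_a})^\circ$, and let $y_a\in L_a$ and $x_a\in(U_l+U_{I_a})^\circ$, for $a=1,2$.

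If $y_2$ vanishes on $U_l$, then $y_1y_2x_1x_2=(y_1x_2)(y_2x_1)$ is a product of two forms in $I_B$. The products $x_1x_2$ span $\fb$ modulo $(I_B)_2$, so $\Theta(y_1y_2)=0$. The same holds if $y_1$ vanishes on $U_l$. Hence, on $L_1\times L_2$,
\[
\Theta(y_1y_2)=\theta_l(y_1|_{U_l},y_2|_{U_l})
\]
for a bilinear form $\theta_l$ on $U_l^*$, which does not depend on $y$.

Now choose $y_a\in L_a\cap C_1$ equal to $y$ on $U_l$. Then $y_1y_2/y$ equals $y$ on $U_l$, and is zero on the other members of $B'$. Applying \eqref{alpha} and summing over $l$, we find
\[
\Theta(y^2)=\alpha(y)=\sum_{l<m}\theta_l(y|_{U_l},y|_{U_l}).
\]
As the $U_l'$ vary, the spaces $C_1$ cover a dense subset of $L$. So this identity holds for all $y\in L$. Thus $\Theta$ factors, on $(\fa^2)_2$, through restriction to $B'$, and $\Theta(K)=0$.
\end{proof}

\section{On varieties of small Waring number}

\subsection{Apolarity}

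Unless otherwise stated, $X\subset\p^N$ is a non-degenerate aG variety of dimension $n\ge1$, codimension $c\ge2$ and socle degree $d\ge3$, and $t=\lceil d/2\rceil$. Let $\p(\Lambda)=V(\eta_0,\dotsc,\eta_n)$ be any $(c-1)$-plane disjoint from $X$. We write the coordinate ring of $\p^N$ as $S=T[\eta_0,\dotsc,\eta_n]$.

We view a form $F\in\Sym^d\Lambda$ as a linear functional on $T_d$, so that $p^d$ is evaluation at $p\in\Lambda$. Its apolar ideal is given by $F^\perp_k=\{q\in T_k\mid F(qT_{d-k})=0\}$. The Macaulay polynomial $F$ attached to $\Lambda$ is determined, up to a scalar, by
\[
A:=S_X/(\eta_0,\dotsc,\eta_n)=T/F^\perp.
\]
Since $X$ is non-degenerate, $F_1^\perp=0$. By the Apolarity Lemma, $F$ is a linear combination of the $p^d$, for $p$ in a finite set $\Gamma$, if and only if $I_\Gamma\subset F^\perp$; it suffices to check this inclusion in degree $d$. See \cite[Lemmas 1.15 and 2.12]{IK}.

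The next lemma is well known.

\begin{lem}\label{acm}
Let $Y\subset\p^N$ be reduced of pure dimension $n+1$, meeting $\p(\Lambda)$ transversally in $\Gamma$. Then $Y$ is aCM if and only if $I_Y\to I_\Gamma$ is surjective. In that case, if $X\subset Y$, then $F$ is a sum of $\deg Y$ powers.
\end{lem}

\begin{proof}
If $Y$ is aCM, then $S_Y/(\eta_0,\dotsc,\eta_n)$ has depth one, so it equals $T/I_\Gamma$. Conversely, if this equality holds, the quotient by one more general linear form has length $\deg Y$, so $S_Y$ is Cohen-Macaulay. The last assertion is the Apolarity Lemma.
\end{proof}

\subsection{The equations attached to a decomposition}\label{equations}

Throughout this subsection we assume that
\[
F=F_1+\dotsb+F_m,\qquad F_i\in\Sym^dU_i,\qquad m\ge2,
\]
where $B=(U_1,\dotsc,U_m)$ is sparse, and strictly sparse if $d$ is odd. Put
\[
Q=\bigcap_i(F_i^\perp)_t\subset F_t^\perp.
\]
Let $J\subset S$ be the ideal generated by the forms in $(I_X)_t$ whose restriction to $\Lambda$ lies in $Q$. Lemma \ref{interpolate}(1), applied in degree $d-k$, gives
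\begin{equation}\label{low}
F_k^\perp=\bigcap_i(F_i^\perp)_k\qquad\text{for }k\le d-t.
\end{equation}
This covers $k=t-1$, and also $k=t$ if $d$ is even. In particular, the forms of degree less than $t$ in $I_X$ vanish on $V(J)$. Our aim is the following result.

\begin{prop}\label{core}
$X$ is not an irreducible component of $V(J)$.
\end{prop}

We pass to the generic fibre of the projection from $\p(\Lambda)$. Set $\eta_0=1$, $\KK=\CC(\eta_1,\dotsc,\eta_n)$ and $R=\KK\otimes T$. We extend scalars in $F$, $F_i$, $Q$, $\fa_i$ and $I_B$ without changing notation, and we write $[g]_k$ for the part of degree $k$ of $g\in R$. The ideal $I_X$ generates a maximal ideal $\fp\subset R$, with residue field $\CC(X)$. As $S_X$ is free over $\CC[\eta_0,\dotsc,\eta_n]$, we have $\dim_\KK R/\fp=\dim_\CC A$. So the ideal of leading forms of $\fp$ is exactly $F^\perp$. Define
\[
\cJ_{t-1}=\fp\cap R_{\le t-1},\qquad \cJ_t=\{g\in\fp\cap R_{\le t}\mid[g]_t\in Q\},\qquad \cJ_k=R_{\le k-t}\,\cJ_t\quad(k\ge t).
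\]
Then $\cJ=\bigcup_k\cJ_k$ is an ideal, and $JR\subset\cJ\subset\fp$. By \eqref{low}, $R_1\cJ_{t-1}\subset\cJ_t$.

We first show that the linear syzygies of $Q$ lift to $\cJ$.

\begin{lem}\label{syzygy}
$\cJ_{t+1}\cap R_{\le t}=\cJ_t$.
\end{lem}

\begin{proof}
If $d$ is even, $Q=F_t^\perp$ and there is nothing to prove. Let $d=2t-1$. There is a functional $\mu$ on $R$ which vanishes on $\fp+R_{\le d-1}$ and equals $F$ on $R_d$. Let $G$ be its restriction to $R_{2t}$. For $g\in\cJ_t$ and $w\in R_t$, the equation $\mu(gw)=0$ reads
\begin{equation}\label{GF}
G([g]_t\,w)+F([g]_{t-1}\,w)=0.
\end{equation}
So $G$ vanishes on $Q\cdot(I_B)_t$. Since $(I_B)_t\subset Q$, Proposition \ref{square} gives $G=\sum G_l$, with $G_l$ vanishing on $\fa_l^2$.

We claim that $G_l(qw)=0$ for $q\in Q$ and $w\in(\fa_l)_t$. By Lemma \ref{interpolate}, there is $q'\in Q$ equal to $q$ on $U_l$ and zero on the other members of $B$, and there is $w'\in(I_B)_t$ congruent to $w$ modulo $\fa_l^2$. Then $G_l(qw)=G_l(q'w')=G(q'w')=0$.

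Hence, if $w$ vanishes on all the $U_l$ with $l\ne i$, equation \eqref{GF} becomes
\begin{equation}\label{GFi}
G_i([g]_t\,w)+F_i([g]_{t-1}\,w)=0.
\end{equation}
The left side depends only on $w$ modulo $\fa_i^2$. By Lemma \ref{interpolate}, \eqref{GFi} therefore holds for every $w\in R_t$. It follows that $G_i([h]_{t+1}\phi)+F_i([h]_t\phi)=0$ for all $h\in\cJ_{t+1}$ and $\phi\in R_{t-1}$. If $[h]_{t+1}=0$, we conclude that $[h]_t\in Q$.
\end{proof}

Consider the graded $R$-module $M=\bigoplus_{k\ge t}\cJ_k/\cJ_{k-1}$, which is generated by $M_t=Q$. Taking the part of degree $k$ of an element of $\cJ_k$ defines a homomorphism $M\to R$, $u\mapsto\bar u$. It is injective in degree $t+1$, by Lemma \ref{syzygy}. Moreover
\begin{equation}\label{koszul}
\bar u\,u'=\bar u'\,u\qquad\text{for }u,u'\in M_t,
\end{equation}
because $[g]_tg'-[g']_tg=([g]_t-g)g'-([g']_t-g')g$ lies in $\cJ_{2t-1}$ for $g,g'\in\cJ_t$.

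For each $i$ we introduce the spaces
\[
\cJ_k^i=R_{\le k-t}\cdot\{g\in\cJ_t\mid[g]_t\in\fa_i\},\qquad \cB_i=\KK[U_i^\circ]\cdot R_{\le d-1}.
\]
The space $\cB_i$ is graded, and its part of degree $k\ge d$ is $(\fa_i^{k-d+1})_k$.

\begin{lem}\label{local}
Fix $i$, write $\fa=\fa_i$, and let $M'\subset M$ be the submodule generated by $Q\cap\fa$.
\begin{enumerate}
\item The map $M'/\fa M'\to\fa/\fa^2$ is bijective in degrees at least $t+1$.
\item If $k\ge d$, $g\in\cJ_k^i$ and $[g]_k\in\fa^{k-d+1}$, then $g\in\cB_i+\cJ_{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L=\KK\otimes U_i^\circ$. The map in (1) is surjective in degrees at least $t$, by Lemma \ref{interpolate}(2). The module $(\fa/\fa^2)_{\ge t}=L\otimes(R/\fa)_{\ge t-1}$ is linearly presented over $R/\fa$. So the kernel is generated in degrees $t$ and $t+1$, and it suffices to prove injectivity in degree $t+1$. There we may identify $M'_{t+1}$ with $R_1\cdot(Q\cap\fa)$.

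The space $Q\cap\fa$ is spanned by forms $q$ which vanish on all the members of $B$ except possibly one $U_l$, with $l\ne i$. Since $R_1$ is spanned by $L$ and $U_l^\circ$, we have $R_1q\subset Lq+I_B$. Thus an element of $M'_{t+1}\cap\fa^2$ lies, modulo $\fa M'$, in $I_B\cap\fa^2$. It then lies in $\fa M'$, by Lemma \ref{interpolate}(3). This proves (1).

For (2), let $0\le h<k-d$. By (1), there is a surjection
\[
\Sym^hL\otimes L\otimes(R/\fa)_{k-h-1}\to(\fa^hM'/\fa^{h+1}M')_k.
\]
Apply \eqref{koszul} to elements $u,u'\in M'_t$ with images $y\otimes\phi$ and $y'\otimes\phi'$ in $\fa/\fa^2$. As $k-h-1\ge d\ge2t-2$, it shows that the surjection factors through
\[
\Sym^{h+1}L\otimes(R/\fa)_{k-h-1}=(\fa^{h+1}/\fa^{h+2})_k.
\]
So $\fa^hM'/\fa^{h+1}M'\to\fa^{h+1}/\fa^{h+2}$ is injective in degree $k$. Using this for $h=0,\dotsc,k-d-1$, we see that the class of $g$ lies in $\fa^{k-d}M'$. Therefore $g$ is congruent modulo $\cJ_{k-1}$ to an element of
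\[
L^{k-d}R_{d-t}\,\cJ_t^i\subset L^{k-d}R_{d-t}\,(LR_{t-1}+R_{\le t-1})\subset\cB_i.\qedhere
\]
\end{proof}

\begin{lem}\label{global}
$\bigcap_i(\cB_i+\cJ)=R_{\le d-1}+\cJ$.
\end{lem}

\begin{proof}
Let $g$ belong to the left side. For some $k\ge d$ we have $\deg g\le k$, and there are $g_i\in\cJ_k$ with $g-g_i\in\cB_i$ for all $i$. It suffices to show that, after subtracting an element of $\cJ$ from $g$, we can replace $k$ by $k-1$.

Let $\cQ_i\subset\cJ_t$ consist of the elements whose part of degree $t$ vanishes on all $U_l$ with $l\ne i$. By Lemma \ref{interpolate}(1), $\cJ_t=\cQ_i+\cJ_t^i$. So there is $g_i'\in R_{\le k-t}\cQ_i$ with $g_i-g_i'\in\cJ_k^i$. On $U_i$, the form $[g-\sum_lg_l']_k$ agrees with $[g-g_i]_k$, which is zero there. This form therefore lies in $(I_B)_k=R_{k-t}(I_B)_t$, and so it equals $[g_0]_k$ for some $g_0\in\bigcap_i\cJ_k^i$.

Put $h=g_0+\sum_lg_l'$. Then $\deg(g-h)\le k-1$. Moreover $g_i-h\in\cJ_k^i$, and $[g_i-h]_k=[g_i-g]_k$ lies in $\fa_i^{k-d+1}$. By Lemma \ref{local}(2),
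\[
g-h=(g-g_i)+(g_i-h)\in\cB_i+\cJ_{k-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{eigen}
For each $i$ there is $\chi_i\in R\setminus\fp$ such that $\chi_i^jR_{\le d-1+j}\subset\cB_i+\cJ$ for all $j\ge0$.
\end{lem}

\begin{proof}
Write $U=U_i$ and $\fa=\fa_i$. Since $m\ge2$, there is a non-zero $f\in U^\circ$. Choose a complement of $U$ in $\Lambda$, so that $T(U)$ is a subring of $T$. Let $\bar T$ be the quotient of $T(U)$ by the ideal generated by $Q|_U$; it is an algebra over $\CC$.

By Lemma \ref{interpolate}(2), we can choose forms $g_\phi\in J_t$, depending linearly on $\phi\in T(U)_{t-1}$, whose restrictions $q_\phi$ to $\Lambda$ lie in $I_B$ and are congruent to $f\phi$ modulo $\fa^2$. Expand $g_\phi$ as a polynomial in $\eta_0,\dotsc,\eta_n$ with coefficients in $T$. Let $-\nu_a(\phi)\in\bar T_{t-1}$ be the class of the coefficient of $\eta_a$.

Let $x,x'\in T(U)_1$ and $\psi\in T(U)_{t-2}$. By Lemma \ref{interpolate}(3), $xq_{x'\psi}-x'q_{x\psi}=\sum y_jq_j$, with $y_j\in U^\circ$ and $q_j\in(I_B)_t$. Lift $q_j$ to $g_j\in J_t$. By Lemma \ref{syzygy}, $xg_{x'\psi}-x'g_{x\psi}-\sum y_jg_j$ lies in $\cJ_t$, so its part of degree $t$ is zero in $\KK\otimes\bar T$. Since $1,\eta_1,\dotsc,\eta_n$ are linearly independent over $\CC$, we get $x\nu_a(x'\psi)=x'\nu_a(x\psi)$ for each $a$. Thus $\nu_a$ extends to a homomorphism of $T(U)$-modules $T(U)_{\ge t-1}\to\bar T$.

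Since $d\ge2t-1$, each $\nu_a$ induces an endomorphism of $\bar T_d$: indeed $\nu_a(q\phi)=q\nu_a(\phi)=0$ for $q\in Q|_U$ and $\deg\phi\ge t-1$. These endomorphisms commute, because for $\phi,\phi'$ of degree $t-1$ both $\nu_a\nu_b$ and $\nu_b\nu_a$ send $\phi\phi'\phi''$ to $\nu_a(\phi)\nu_b(\phi')\phi''$. So they can be triangularised simultaneously over $\CC$. Hence the characteristic polynomial $\chi$ of $\nu=\sum\eta_a\nu_a$ on $\KK\otimes\bar T_d$ splits into linear factors over $\KK$. As $\fp$ is prime and contains no polynomial of degree one, $\chi_i:=\chi(f)\notin\fp$.

The space $\cB_i$ contains the parts of $\fa$ of degree $d$ and of $\fa^2$ of degree $d+1$. So the inclusion of $T(U)_d$ in $R$ induces a map $\KK\otimes\bar T_d\to R/(\cB_i+\cJ)$, with the same image as $R_{\le d}$. Multiplying the $g_\phi$ by $T(U)_{d-t+1}$, we see that this map carries $\nu$ to multiplication by $f$. Therefore $\chi_iR_{\le d}\subset\cB_i+\cJ$. It follows that $\chi_iR_{\le1}\cB_i\subset\cB_i+\cJ$, and we conclude by induction on $j$.
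\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Suppose that $X$ is a component of $V(J)$. Then the maximal ideal $\fp$ is a minimal prime of $\cJ$. So $R/\cJ=R'\times R''$, where $R'$ is a finite-dimensional local algebra with residue field $R/\fp$. Each $\chi_i$ acts invertibly on $R'$. By Lemma \ref{eigen}, $R'\times0$ is therefore contained in the image of every $\cB_i$. By Lemma \ref{global}, it is contained in the image of $R_{\le d-1}$. Hence $R=\fp+R_{\le d-1}$, which contradicts $A_d\ne0$.
\end{proof}

\subsection{Varieties of small degree containing $X$}

We can now prove the first assertion of the Main Theorem.

\begin{thm}\label{main}
Suppose that one Macaulay polynomial of $X$ is a sum of $r$ powers, with $2r\le d(c-1)+1$. Then $X$ is contained in a variety $Y$ of dimension $n+1$ such that either $\deg Y<r$, or $\deg Y=r$ and $Y$ is aCM.
\end{thm}

\begin{proof}
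The $r$ points of the decomposition span $\Lambda$, because $F_1^\perp=0$. Grouping them by Lemma \ref{merge}, we are in the situation of Subsection \ref{equations}. By Proposition \ref{core}, $X$ lies on an irreducible component $Y$ of $V(J)$ with $\dim Y\ge n+1$. Clearly $Y$ is non-degenerate.

The space $Q$ contains the forms of degree $t$ which vanish at the $r$ points, so it has codimension at most $r$ in $T_t$. By semicontinuity, for a general $(c-1)$-plane $\p(\Lambda')$ the image $Q'$ of $J_t$ in $\Sym^t\Lambda'^*$ has codimension at most $r$. Suppose that $\dim Y>n+1$ or $\deg Y>r$. Then $\Gamma=Y\cap\p(\Lambda')$ contains $r+1$ points in linearly general position, by Bertini's theorem and the General Position Theorem \cite[\S III.1]{ACGH}. As $r\le t(c-1)$, these points impose independent conditions on forms of degree $t$, a contradiction. So $\dim Y=n+1$ and $\deg Y\le r$.

Suppose that $\deg Y=r$. Then $\Gamma$ is a sparse set of $r$ points, and $Q'=(I_\Gamma)_t$. By Lemma \ref{interpolate}, $I_Y\to I_\Gamma$ is surjective in degrees at least $t$. In particular $I_\Gamma$ is contained in the apolar ideal of the Macaulay polynomial attached to $\Lambda'$. Hence a form of degree less than $t$ in $I_\Gamma$ lifts to $I_X$, and the lift vanishes on $Y\subset V(J)$. By Lemma \ref{acm}, $Y$ is aCM.
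\end{proof}

For points in linearly general position we obtain more.

\begin{thm}\label{lift}
Suppose that the Macaulay polynomial attached to $\Lambda$ is $p_1^d+\dotsb+p_r^d$, where $\Gamma=\{p_1,\dotsc,p_r\}$ is in linearly general position. Assume that $r\le\lceil d/2\rceil(c-1)$, with strict inequality if $d$ is odd. Then $X$ is contained in a reduced aCM scheme $Y$ of dimension $n+1$ and degree $r$, with $Y\cap\p(\Lambda)=\Gamma$.
\end{thm}

\begin{proof}
Subsection \ref{equations} applies with $B=\Gamma$. Here $Q=(I_\Gamma)_t$, so $V(J)\cap\p(\Lambda)=\Gamma$ as schemes.

Homogenising the $\cJ_k$, $k\ge t$, we get an ideal $\cJ^h\subset R[\eta_0]$, and $\cJ^h/\eta_0\cJ^h$ agrees with $M$ in degrees greater than $t$. In Lemma \ref{local} we have $M'=M$. So the corresponding ideal sheaf on $\p^c_\KK$ is generated by $c-1$ elements at $p_i$, and its zero locus contains a curve through $p_i$. This curve is not contained in the hyperplane $\eta_0=0$. Now $\p^c_\KK$ is the generic fibre of the projection from $\p(\Lambda)$, so the curve sweeps out a subvariety of $V(J)$ of dimension $n+1$ through $p_i$. The tangent space of $V(J)$ at $p_i$ has dimension at most $n+1$, since $\Gamma$ is reduced. Therefore $V(J)$ is smooth at $p_i$ and transversal to $\p(\Lambda)$.

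Let $Y$ be the reduced union of the components of $V(J)$ which meet $\p(\Lambda)$. It has pure dimension $n+1$ and degree $r$, and it contains $X$ by Proposition \ref{core}. It is aCM by the last paragraph of the proof of Theorem \ref{main}.
\end{proof}

\begin{rmk}
In the converse direction, Lemma \ref{acm}, the hypothesis that $Y$ is aCM cannot be dropped, even in the range \eqref{range}. Let $E$ be a smooth plane quintic and $\ell\ge3$. Let $X\subset\p(1,1,1,\ell)$ be the triple cover $z^3=g(x_0,x_1,x_2)$ of $E$, with $g$ general of degree $3\ell$. Then $\omega_X=\OO_X(2\ell+2)$, and the $(\ell+1)$-th Veronese subring of the weighted coordinate ring of $X$ is generated in degree one. So $\OO_X(\ell+1)$ embeds $X$ as an aG curve of degree $15(\ell+1)$, with $d=4$ and $c=5\ell+1$.

This curve lies on the ruled surface joining the two images of $E$ under $\OO_E(1)$ and $\OO_E(\ell+1)$, which has degree $5\ell+10$. On the other hand, every Macaulay polynomial of $X$ has Waring number at least $\dim A_2=\deg X-2c-2=5\ell+11$.
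\end{rmk}

\subsection{Divisors on varieties of minimal degree}

In the next two statements $X$ is not assumed to be aCM.

\begin{prop}\label{minimal}
Let $X\subset\p^N$ be a non-degenerate subcanonical variety of dimension $n\ge2$ and codimension $c\ge2$. If $X$ is a divisor on a variety $Y$ of minimal degree, then $X$ is aG.
\end{prop}

\begin{proof}
By \cite{EH}, $Y$ is aCM, and it is a cone, possibly with empty vertex, over a smooth variety $Y_0$ which is a quadric, a rational normal scroll or the Veronese surface. Realise $Y_0$ as a general linear section of $Y$, let $H$ be its hyperplane class, and put $X_0=X\cap Y_0$. The ring $S_Y$ is a polynomial ring over the normal ring $S_{Y_0}$. So the divisorial ideal $I_X/I_Y$ is isomorphic to $M_0\otimes_{S_{Y_0}}S_Y$, where
\[
M_0=\bigoplus_jH^0(\OO_{Y_0}(jH-X_0)).
\]
It suffices to show that $M_0$ is a maximal Cohen-Macaulay module. This is automatic if $\dim Y_0=1$.

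\emph{First case: $\dim Y_0=2$.} The vertex is not empty, because $n\ge2$. Let $v$ be its generic point, so that $\dim\OO_{Y,v}=3$. A dualising sheaf satisfies Serre's condition $S_2$, and hence so does $\OO_X$. Thus either $v\notin X$, or $\OO_{X,v}$ has depth two. In both cases the ideal of $X$ in $\OO_{Y,v}$ has depth three, and therefore so does $M_0$.

\emph{Second case: $\dim Y_0\ge3$.} Here $X_0$ is a non-degenerate variety, with $\omega_{X_0}\cong\OO_{X_0}(s_0)$ for some $s_0$. Since $H^1(\omega_{Y_0}(-s_0))=0$, adjunction gives a section of $\OO_{Y_0}(K_{Y_0}+X_0-s_0H)$ with no zero on $X_0$. But $X_0$ meets every non-zero effective divisor. This is clear on a quadric. On a scroll it holds because $X_0$ meets each fibre, which has dimension at least two, in a hypersurface. So $\OO_{Y_0}(-X_0)\cong\omega_{Y_0}(-s_0)$, and $M_0$ is a shift of the canonical module of $S_{Y_0}$.
\end{proof}

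\begin{cor}\label{fermat}
Let $X\subset\p^N$ be a non-degenerate $s$-subcanonical variety of dimension $n\ge2$ and codimension $c\ge2$, with $s+n\ge2$. The following are equivalent:
\begin{enumerate}
\item $X$ is a divisor on a variety of minimal degree;
\item $X$ is aG and its general Macaulay polynomial is Fermat;
\item $X$ is aG and one of its Macaulay polynomials is Fermat.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{minimal} and Lemma \ref{acm} show that (1) implies (2), which clearly implies (3). Since $r=c$ satisfies \eqref{range}, Theorem \ref{main} shows that (3) implies (1).
\end{proof}

\begin{cor}\label{next}
Let $X$ be a non-degenerate aG variety of positive dimension, with $(d-2)(c-1)\ge3$. Some Macaulay polynomial of $X$ has Waring number at most $c+1$ if and only if $X$ is a divisor on an aCM variety of degree at most $c+1$.
\end{cor}

\begin{proof}
The integer $r=c+1$ satisfies \eqref{range}, and varieties of minimal degree are aCM. Apply Theorem \ref{main} and Lemma \ref{acm}.
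\end{proof}

\subsection{The case $2r=d(c-1)+2$}

It remains to prove that the bound is optimal for even $d$.

\begin{prop}\label{sharp}
Let $c\ge3$, $d=2t\ge4$ and $r=t(c-1)+1$. There is a smooth non-degenerate aG curve $X\subset\p^{c+1}$ of socle degree $d$ which lies on no surface of degree at most $r$, and whose general Macaulay polynomial is a sum of $r$ powers of linear forms in linearly general position.
\end{prop}

\begin{proof}
Put $e=c-1$. We use a smooth threefold $W\subset\p^{c+1}$ of minimal degree $e$, with hyperplane class $H$, and a vector bundle $\cF$ of rank two on $W$ such that:
\begin{itemize}
\item $\cF^\vee$ is globally generated, and $\det\cF=\omega_W(-(2t-2)H)$;
\item $H^1(\cF(jH))=0$ for all $j$, and $H^0(\cF(tH))=0$.
\end{itemize}

If $e=2$, let $W$ be a quadric and $\cF=\mathcal S(-t)$, where $\mathcal S$ is the spinor bundle with determinant $\OO_W(-1)$. These properties are then in \cite{Ot}.

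If $e\ge3$, let $\pi\colon W=\p(\cE)\to\p^1$ be the scroll with $\cE=\bigoplus\OO(a_i)$, where $1\le a_1\le a_2\le a_3\le a_1+1$. Note that $a_3\le e/2$. Let $\Pi$ be a fibre and $\Omega$ the relative cotangent bundle, and put
\[
\cF=\Omega(-(t-1)H-\Pi).
\]
Since $\cF^\vee$ is a quotient of $\bigoplus\OO_W(tH+(1-a_i)\Pi)$, it is globally generated. The sheaf $R^1\pi_*\Omega(kH)$ is trivial of rank one for $k=0$, and zero otherwise. The sheaf $\pi_*\Omega(kH)$ is zero for $k\le1$. For $k\ge2$ it is the kernel of $\cE\otimes\Sym^{k-1}\cE\to\Sym^k\cE$, a sum of line bundles of positive degrees at most $(k-1)a_3+a_2$. The required properties follow.

Let $X$ be the zero locus of a general section of $\cF^\vee$. The sequence
\begin{equation}\label{serre}
0\to\det\cF\to\cF\to\II_{X/W}\to0
\end{equation}
and adjunction show that $X$ is a smooth aCM curve, hence connected, with $\omega_X=\OO_X(2t-2)$. They also show that $I_X$ and $I_W$ agree in degrees at most $t$. So $X$ is non-degenerate and aG of socle degree $2t$, and $\dim A_j=je+1$ for $j\le t$. By symmetry, $\deg X=t^2e+2t+1>2r$.

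A general Macaulay polynomial $F$ is apolar to the rational normal curve $W\cap\p(\Lambda)$. So it is a binary form of degree $2te$, whose middle catalecticant is non-degenerate because $\dim A_t=te+1$. The apolar ideal of this binary form is then generated by two coprime forms of degree $r$. A general combination of them has distinct roots. Hence $F$ is a sum of $r$ powers, at points of the rational normal curve.

Suppose that $X$ lies on a surface $Y$ of degree at most $r$, which we may take to be irreducible. Since $\deg X>2r$, every quadric containing $X$ contains $Y$, so $Y\subset W$. If $e=2$, then $Y$ is cut on $W$ by a form of degree at most $t$, which is impossible.

If $e\ge3$, write $Y\sim aH+b\Pi$. We have $ae+b\le te+1$, and $b\ge-aa_3\ge-ae/2$ because $Y$ is effective. Hence $a\le2t$. So $(\det\cF)(Y)$ has negative degree on the fibres of $\pi$, and its $H^1$ vanishes. By \eqref{serre}, the bundle $\cF(Y)=\Omega(kH+(b-1)\Pi)$, where $k=a-t+1$, has a non-zero section. This requires $k\ge2$ and $(k-1)a_3+a_2+b-1\ge0$. But $b-1\le-(k-1)e$ and $(k-1)a_3+a_2<(k-1)e$, a contradiction.
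\end{proof}

For even $d$, the same curves show that the bound in Theorem \ref{lift} is optimal too.

\end{document}
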